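\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Aut{{\rm Aut}}
\def\PSp{{\rm PSp}}
\newcommand{\F}{\mathbb{F}}

\title{Semi-symmetric graphs of large valency and a simpler answer to Folkman's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip15pt
\parskip 2pt

\maketitle

\begin{abstract}
In this paper, we simplify the proof of a theorem of Conder and Verret: there are semi-symmetric graphs of order $2n$ and valency $d$ with $d/n$ as close to $1$ as we please, even when distinct vertices must have distinct neighbourhoods. One family of graphs, defined by disjointness of $3$-element sets, is enough to show this. We also recover all the orders and valencies obtained by Conder and Verret, using only counting and linear algebra in dimension $4$.
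\end{abstract}

\section{Introduction}
\label{sec:intro}

In the most familiar regular edge-transitive graphs, such as cycles, cubes and complete graphs, all vertices look alike. A regular edge-transitive graph that fails to be vertex-transitive is called \emph{semi-symmetric}. Such a graph is bipartite, with two parts of the same size $n$, so its valency $d$ is at most $n$. It is often easy to build a candidate, and harder to show that no automorphism interchanges its parts.

The study of these graphs began with Folkman~\cite{Folkman} in 1967. Since then, those of order $2pq$ for distinct primes $p$ and $q$ have been classified~\cite{DuXu}, and the small $3$-valent ones have been listed~\cite{CMMP}. Wilson~\cite{Wilson} used a product of bipartite graphs to construct examples that are \emph{worthy}, meaning that every vertex is determined by its neighbourhood.

One of Folkman's questions was whether $d \ge n/2$ is possible. Conder and Verret~\cite{CV} found examples in their computer census of small edge-transitive graphs, and went on to prove that $d/n$ can approach $1$. They did this first for unworthy graphs \cite[Theorem~6.1]{CV}, by a blow-up construction, and then for worthy graphs \cite[Theorem~6.2]{CV}, using the symplectic generalised quadrangle over $\F_q$ for odd $q$. The second proof relies on Benson's theorem~\cite{Benson} that this quadrangle is not self-dual, on the identification of its automorphism group with $\Aut(\PSp(4,q))$, and on transitivity and primitivity properties of that group.

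Our purpose is to remove this machinery. After some background in Section~\ref{sec:prelims}, we describe our approach and its sources in Section~\ref{sec:approach}. In Section~\ref{sec:Folkman} we first show by a short counting argument that $d/n$ can approach $1$ for worthy graphs. We then prove both theorems of Conder and Verret with their exact parameters. The three proofs are independent of one another, and use no result from the literature. The census in~\cite{CV} is not considered here.

\section{Further background}
\label{sec:prelims}

All graphs are finite, simple and undirected. By a \emph{non-neighbour} of a vertex $v$ in a bipartite graph, we always mean a vertex \emph{in the other part} that is not adjacent to $v$. We need only one standard observation.

\begin{lemma}
\label{lemma:parts}
Let $X$ be an edge-transitive bipartite graph, regular of valency $d>0$, with parts $U$ and $W$ of size $n$. Suppose that every two vertices of $U$ have a common neighbour, as is automatic when $d>n/2$. If no automorphism interchanges $U$ and $W$, then $X$ is connected and semi-symmetric.
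\end{lemma}

\begin{proof}
All of $U$ lies in one component, and every vertex of $W$ has a neighbour in $U$, so $X$ is connected. Its bipartition is therefore unique, and each automorphism preserves or interchanges the parts. Hence none takes a vertex of $U$ to a vertex of $W$.
\end{proof}

\section{Our approach}
\label{sec:approach}

We never determine an automorphism group. Edge-transitivity is proved by putting an arbitrary edge into a standard position, and the parts are told apart by looking at common neighbours or common non-neighbours.

For Theorem~\ref{thm:triples}, the idea is to avoid repeating vertices in order to balance the parts. The graphs $K_{k+1}$ and $K_{k,k}$ have the same ratio of edges to vertices. So there are as many ways to choose a vertex of the first and an edge of the second as to choose an edge of the first and a vertex of the second. These two kinds of choice are our two parts. This is an instance of Wilson's method of balancing by a product~\cite{Wilson}, and the factor coming from $K_{k,k}$ is the graph that is blown up in \cite[Theorem~6.1]{CV}. The point of our choice of factors is that the product is dense, and that the pigeonhole principle distinguishes its parts.

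The graphs in Theorems~\ref{thm:board} and~\ref{thm:symplectic} are those of Conder and Verret. Their proof of the former was already elementary, and our saving there is modest: a divisibility observation replaces the determination of the classes of vertices with equal neighbourhoods.

The larger saving is in Theorem~\ref{thm:symplectic}, where we distinguish the parts by comparing sets of three points with sets of three lines. The difference between them is classical, and belongs to the theory of regularity and centres of triads; see Payne and Thas \cite[Sections 1.3, 3.2 and 3.3]{PT}, where the symplectic quadrangle is studied through its duality with a quadric. Stroppel~\cite{Stroppel} gave another proof of the criterion for self-duality, over arbitrary fields, by calculating in soluble subgroups of the symplectic group. We need neither the quadric nor these subgroups. With a suitable choice of coordinates, a dimension count and three explicit lines suffice.

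\section{Answers to Folkman's question}
\label{sec:Folkman}

Our first family shows by itself that $d/n$ can approach $1$, and does so with worthy graphs.

\begin{theorem}
\label{thm:triples}
If $k\ge 3$ is an integer, then there is a connected worthy semi-symmetric graph with parts of size $n=k^2(k+1)$ and valency $d=k(k-1)^2$. For these graphs, $d/n\to 1$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Take disjoint sets $A$, $B$ and $C$ of sizes $k+1$, $k$ and $k$. Let $U$ consist of the unordered triples with one element in each of $A$, $B$ and $C$, and let $W$ consist of those with two elements in $A$ and one in $B\cup C$. Join a triple in $U$ to a triple in $W$ when they are disjoint.

Both parts have size $(k+1)k^2=\binom{k+1}{2}\cdot 2k$, and every vertex has valency $\binom{k}{2}(2k-2)=k(k-1)^2$. The union of the neighbours of a triple is the complement of that triple, so the graph is worthy.

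An edge joins disjoint triples $\{a,b,c\}$ and $\{a',a'',x\}$, where after interchanging $B$ and $C$ if necessary, we have $a,a',a''\in A$ and $b,x\in B$ and $c\in C$. Permutations of $A$, $B$ and $C$ take any such edge to any other, so the graph is edge-transitive.

Any $k-1$ or fewer triples in $U$ leave at least two elements of $A$ and one of $B$ uncovered, and so have a common neighbour. In particular, any two do. But $2(k-1)\ge k+1$, so $A$ can be covered by $k-1$ or fewer triples in $W$, and these have no common neighbour. Hence no automorphism interchanges the parts, and Lemma~\ref{lemma:parts} applies.
\end{proof}

The first member of this family with $d\ge n/2$ occurs for $k=5$, and has order $300$ and valency $80$.

We now turn to the exact parameters in~\cite{CV}, starting with those of Theorem~6.1 there.

\begin{theorem}[Conder and Verret]
\label{thm:board}
If $k\ge 3$ is an integer, then there is a connected semi-symmetric graph of order $2n=4k^2$ and valency $d=2k(k-1)$. For these graphs, $d/n=(k-1)/k\to 1$ as $k\to\infty$.
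\end{theorem}

\begin{proof}
Call the rows and columns of a $k\times k$ board its \emph{lines}. Let $U$ consist of two copies of each cell, and $W$ of $k$ copies of each line, with adjacency when the cell is not on the line. Both parts have size $2k^2$, and every vertex has $2k$ non-neighbours, so $d=2k(k-1)>n/2$. By transposing the board if necessary, and permuting rows, columns and copies, we can move any edge to the one joining the first copy of the cell $(1,1)$ to the first copy of row $2$.

A copy of a row and a copy of a column have exactly two common non-neighbours. For two vertices of $U$, the number of common non-neighbours is a multiple of $k$, and so is never two. Hence no automorphism interchanges the parts, and Lemma~\ref{lemma:parts} applies.
\end{proof}

Next is \cite[Theorem~6.2]{CV}. The hypothesis that $q$ is odd is used only to provide a non-square in $\F_q$.

\begin{theorem}[Conder and Verret]
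\label{thm:symplectic}
If $q$ is an odd prime-power, then there is a connected worthy semi-symmetric graph of order $2n=2(q^3+q^2+q+1)$ and valency $d=q^3+q^2$. For these graphs, $d/n=q^2/(q^2+1)\to 1$ as $q\to\infty$.
\end{theorem}

\begin{proof}
Choose a non-square $\varepsilon\in\F_q$, and put $\beta(x,y)=x_1y_1-\varepsilon x_2y_2$ for $x,y\in\F_q^2$. Then $\beta$ is symmetric, and $\beta(x,x)\ne0$ whenever $x\ne0$. Hence
\[
\langle (x,y),(x',y')\rangle=\beta(x,y')-\beta(y,x')
\]
is a non-degenerate alternating form on $V=\F_q^2\oplus\F_q^2$. A \emph{point} is a $1$-dimensional subspace of $V$, and a \emph{line} is a $2$-dimensional subspace $L$ on which the form vanishes, so that $L=L^\perp$. Join each point to the lines that do not contain it.

There are $n=q^3+q^2+q+1$ points, with $q+1$ on each line. The lines through a point $P$ are the $q+1$ subspaces strictly between $P$ and the $3$-dimensional space $P^\perp$. So there are also $n$ lines, and the graph is regular of valency $n-(q+1)=q^3+q^2>n/2$. It is worthy, because a line is the span of its non-neighbours and a point is the intersection of its non-neighbours.

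For edge-transitivity we use the usual construction of a symplectic basis. Let $\{P,L\}$ be an edge, and let $e_1$ span $P$. As $e_1\notin L=L^\perp$, there is a basis $f_1,f_2$ of $L$ with $\langle e_1,f_1\rangle=1$ and $\langle e_1,f_2\rangle=0$. As $e_1,f_1,f_2$ are independent and the form is non-degenerate, there is a vector $e_2$ with $\langle e_2,e_1\rangle=\langle e_2,f_1\rangle=0$ and $\langle e_2,f_2\rangle=1$. The Gram matrix of $e_1,e_2,f_1,f_2$ is $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ whichever edge we started with, and in particular these vectors form a basis of $V$. The linear map between the bases obtained from two edges therefore preserves the form, and takes one edge to the other.

Finally, call two vertices in the same part (possibly equal) \emph{close} if they have a common non-neighbour. Two points are close exactly when they are orthogonal, and two lines exactly when they share a point. Given any three points, some point is close to all of them, since three homogeneous linear equations in four unknowns have a non-zero solution. But no line is close to all three of the lines
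\[
\{(z,0):z\in\F_q^2\},\qquad \{(0,z):z\in\F_q^2\},\qquad \{(z,z):z\in\F_q^2\}.
\]
Indeed, a line close to the first two is spanned by non-zero vectors $(x,0)$ and $(0,y)$ with $\beta(x,y)=0$. If it were also close to the third, then $y$ would be a non-zero multiple of $x$, giving $\beta(x,x)=0$, a contradiction. Hence no automorphism interchanges the parts, and Lemma~\ref{lemma:parts} applies.
\end{proof}

\end{document}
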